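\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\title[Normalized solutions without structural assumptions]{Normalized solutions of every mass without structural assumptions on the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J91, secondary 35J35, 35P20, 35Q55, 35R02, 58E05}
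\keywords{Normalized solutions, spectral clusters, metric graphs, polyharmonic equations}

\begin{document}

\begin{abstract}
We prove that the equation $-u''=\lambda u+f(x,u)$ on a compact metric graph, with any self-adjoint vertex conditions, has infinitely many sign-changing solutions of every prescribed mass for \emph{every} continuous function $f$. This removes all structural hypotheses from a theorem of Galant and Weth. We find two solutions near each high cluster of eigenvalues, which is optimal. Infinitely many solutions of every mass also exist, for every continuous $f$, for the equation $(-\Delta)^m u=\lambda u+f(x,u)$ on the $2$-torus and on a square, including the case $m=1$. On an arbitrary smooth bounded domain of dimension $2\le N<2m$, we obtain them under the single assumption $|f(x,t)|\le a(1+|t|^{p-1})$ with $p<\frac{4m}{N-1}$. For planar domains, this proves a conjecture of Galant and Weth in the range $p<4m$, which contains mass-supercritical exponents for all $m\ge2$.

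The proofs rest on a quantitative theorem on the persistence of normalized eigenvectors near an isolated part of the spectrum. To apply it, we use Weyl's law, a weighted spectral cluster estimate up to the boundary, an average over spectral gaps and the large sieve.
\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $A$ in a real Hilbert space $H$ of infinite dimension, and suppose that $A$ is bounded from below and has compact resolvent. We denote its eigenvalues by $\lambda_1\le\lambda_2\le\dots$, fix a corresponding orthonormal basis $(\zeta_k)_k$ of eigenvectors, and write $u_k:=\langle u,\zeta_k\rangle_H$. The quadratic form of $A$ and its domain are
$$
q(u):=\sum_k\lambda_ku_k^2,\qquad E:=\Bigl\{u\in H \Bigm| \|u\|_E^2:=\sum_k(1+|\lambda_k|)u_k^2<\infty\Bigr\}.
$$
Given $I\in C^1(E,\R)$ and a \emph{mass} $\mu>0$, we look for pairs $(u,\lambda)\in E\times\R$ with
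\begin{equation}\label{eq:abstract}
Au=\lambda u+I'(u)\quad\text{in }E',\qquad \|u\|_H^2=\mu .
\end{equation}
All equations below are understood in this weak sense.

Most theorems providing infinitely many solutions of \eqref{eq:abstract} require $I$ to be even. A notable exception is the recent work of Galant and Weth \cite{GW}. Building on \cite{DDGS}, they show that the masses of the Nehari-Pankov ground states belonging to one spectral gap fill an interval, and in several situations they prove that large gaps produce large masses. Their method needs a positive, superquadratic functional $I$ with a monotonicity property. We take from \cite{GW} the idea of exploiting large gaps, but we work directly on the mass constraint, near a group of eigenvalues enclosed between two gaps. It turns out that no sign, superlinearity or monotonicity condition is then needed.

\medbreak
We begin with compact metric graphs $\cG$, for which we refer to \cite{BK}. By a \emph{self-adjoint Laplacian} on $\cG$ we mean the operator $u\mapsto-u''$ with any of the vertex conditions classified in \cite[Theorem 1.4.4]{BK}. Subject to these conditions, we study
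\begin{equation}\label{eq:graph}
-u''=\lambda u+f(x,u)\quad\text{on }\cG,\qquad \|u\|_{L^2(\cG)}^2=\mu .
\end{equation}
A function $f(x,t)$ is a \emph{Carath\'eodory function} if it is measurable in $x$ and continuous in $t$. We call it \emph{$L^s$-Carath\'eodory} if, in addition,
$$
f_R^*:=\sup_{|t|\le R}|f(\cdot,t)|\in L^s\qquad\text{for every }R>0 .
$$
This holds in particular for all $f\in C(\cG\times\R)$, in which case weak solutions of \eqref{eq:graph} are classical. For $\Gamma>0$, we delete from $[\lambda_1,\infty)$ all gaps $(\lambda_k,\lambda_{k+1})$ of length at least $\Gamma$, and we call the components of the remaining set the \emph{$\Gamma$-clusters} of $A$.

\begin{thm}\label{thm:graph}
Let $A$ be a self-adjoint Laplacian on a compact metric graph $\cG$. For every $L^1$-Carath\'eodory function $f$ and every $\mu>0$, problem \eqref{eq:graph} has infinitely many sign-changing solutions.

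More precisely, there is $\Gamma>0$ such that, for all but finitely many of the infinitely many $\Gamma$-clusters $J$, there are at least two sign-changing solutions with
$$
\dist(\lambda,J)\le\frac\Gamma4\qquad\text{and}\qquad\|u\|_{L^\infty(\cG)}\le K\sqrt\mu .
$$
For large $\Lambda$, at least $c\sqrt\Lambda$ of these solutions satisfy $\lambda\le\Lambda$. The constants $c,K>0$ depend only on $\cG$ and $A$.
\end{thm}

\begin{rem}
The number of solutions is optimal. Let $n(\Lambda)$ count the distinct eigenvalues up to $\Lambda$, and suppose that the distance between consecutive distinct eigenvalues tends to infinity, as it does on an interval with Dirichlet conditions or on a circle. Theorem~\ref{thm:graph} then gives $2n(\Lambda)-O(1)$ solutions with $\lambda\le\Lambda$. On the other hand, let $f(x,t)=h(x):=\sum_k2^{-k}\zeta_k(x)$. In this case \eqref{eq:graph} reduces to $\sum_k4^{-k}(\lambda_k-\lambda)^{-2}=\mu$. The left-hand side is increasing below $\lambda_1$ and strictly convex on every gap, so there are at most $2n(\Lambda)+1$ solutions with $\lambda\le\Lambda$.
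\end{rem}

Let us compare Theorem~\ref{thm:graph} with earlier results. For $f(t)=|t|^{p-2}t$ and Kirchhoff conditions, Dovetta \cite{Dov} found infinitely many solutions of every mass when $p<6$. In the mass-supercritical case $p>6$, small masses were treated by Chang, Jeanjean and Soave \cite{CJS} and by Jeanjean and Song \cite{JS}. The closest result is \cite[Theorem 1.1]{GW}, which covers all masses and does not ask for oddness. There, $f$ is independent of $x$, the quotient $f(t)/|t|$ increases strictly from $-\infty$ to $+\infty$ and vanishes at $0$, and the primitive $F$ satisfies $F(t/\kappa_0)\le F(-t)\le F(\kappa_0t)$ for some $\kappa_0>1$ and all large $t$. The solutions are shown to change sign if $A$ has a positive eigenfunction. Theorem~\ref{thm:graph} uses none of these hypotheses, and it does not even require $f(x,0)=0$.

\medbreak
Our second result concerns the problem
\begin{equation}\label{eq:poly}
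(-\Delta)^mu=\lambda u+f(x,u)\quad\text{in }\Omega,\qquad\|u\|_{L^2(\Omega)}^2=\mu,
\end{equation}
where $m\ge1$ is an integer. If $\Omega\subset\R^N$ is a smooth bounded domain, we impose either the Dirichlet or the Navier conditions, that is,
\begin{equation}\label{eq:bc}
u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0\qquad\text{or}\qquad u=\Delta u=\dots=\Delta^{m-1}u=0\qquad\text{on }\partial\Omega .
\end{equation}
For superlinear, Sobolev subcritical $f$ such that $f(x,t)/|t|$ is strictly increasing, \cite[Theorem 1.3]{GW} yields $k$ solutions when $\mu$ lies below a threshold depending on $k$. Galant and Weth conjecture that the restriction on $\mu$ can be dropped if $N=2$ and $m>1$.

\begin{thm}\label{thm:domain}
Let $2\le N<2m$, let $\Omega\subset\R^N$ be a smooth bounded domain, and let $f$ be a Carath\'eodory function with
\begin{equation}\label{eq:growth}
|f(x,t)|\le a(1+|t|^{p-1})\qquad\text{for some }a>0\text{ and }2<p<\frac{4m}{N-1}.
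\end{equation}
For every $\mu>0$ and each of the boundary conditions \eqref{eq:bc}, problem \eqref{eq:poly} has infinitely many solutions. In fact, for all large $\Lambda$ it has at least $c\,\Lambda^{\frac1{2m}}/\log\Lambda$ solutions with $\Lambda<\lambda<2\Lambda$, where $c=c(\Omega,m)>0$.
\end{thm}

For $N=2$, this proves the conjecture when $p<4m$, and the growth bound is the only one of its hypotheses that we use. The mass-critical exponent in the plane is $2m+2$, which is smaller than $4m$ for every $m>1$. We do not settle the conjecture for $p\ge4m$. In that range, our bounds for the $L^p$-norms of eigenfunctions on a general domain are too weak compared with the mean spacing of the eigenvalues. When the eigenfunctions are trigonometric, however, the growth condition can be removed entirely, even in some cases with $N=2m$. We write $\T^N:=(\R/2\pi\Z)^N$.

\begin{thm}\label{thm:torus}
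Assume one of the following.
\begin{itemize}
\item[(a)] $m\ge1$, and $\Omega$ is $\T^2$ or the square $(0,\pi)^2$ with Navier conditions.
\item[(b)] $m\ge2$, and $\Omega$ is $\T^3$ or $\T^4$.
\end{itemize}
For every $L^2$-Carath\'eodory function $f$ and every $\mu>0$, problem \eqref{eq:poly} has a sequence of sign-changing solutions which is bounded in $L^\infty(\Omega)$ and along which $\lambda\to+\infty$.
\end{thm}

\begin{rem}
(i) The special case $\Omega=\T^2$, $m=2$, $f(x,t)=r(x)|t|^{p-2}t$, with a bounded and uniformly positive weight $r$, is \cite[Theorem 1.4]{GW}. For $m=1$, Theorem~\ref{thm:torus} covers the Dirichlet problem for the nonlinear Schr\"odinger equation on a square, with nonlinearities of arbitrarily fast growth.

(ii) For $m=1$ and the odd nonlinearity $|t|^{p-2}t$ with $p$ mass-supercritical, arbitrary masses were reached on rectangles by Pierotti and Verzini \cite{PV}, on balls by Soave \cite{Soa}, and very recently on all bounded Lipschitz domains, up to the Sobolev exponent, by Wang and Chang \cite{WC}. The method of \cite{WC} works in all dimensions and needs no spectral gaps. It requires an even functional with a monotonicity property, so it does not apply to the nonlinearities considered here.
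\end{rem}

\medbreak
We now state the abstract result behind these theorems. Let $J\subset\R$ be a compact interval, possibly a point, which contains an eigenvalue, and put $d_k:=\dist(\lambda_k,J)$. For $\gamma>0$, we call $J$ \emph{$\gamma$-isolated} if $d_k\ge\gamma$ whenever $\lambda_k\notin J$. In this case we split $E=V\oplus W$, where $V:=\spann\{\zeta_k\mid\lambda_k\in J\}$ and $W$ is the orthogonal complement of $V$. On $W$ we use the equivalent Hilbert norm given by
$$
\|w\|_J^2:=\sum_kd_kw_k^2\ \ge\ \gamma\|w\|_H^2 .
$$

\begin{thm}\label{thm:abstract}
Let $I\in C^1(E,\R)$ be such that $I'$ maps bounded sets to relatively compact subsets of $E'$. Let $J$ be $\gamma$-isolated, and let $\mu,r>0$ with $r^2\le\gamma\mu/2$. Suppose that, for all $u=v+w\in V\oplus W$ with $\|v\|_H^2\le\mu$ and $\|w\|_J\le r$,
\begin{itemize}
\item[(H1)] $|I'(u)\varphi|\le\frac r4\|\varphi\|_J$ for all $\varphi\in W$,
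\item[(H2)] $|I'(u)v|\le\frac{\gamma\mu}8$.
\end{itemize}
Then \eqref{eq:abstract} has at least two solutions $(v+w,\lambda)$ with $\|w\|_J\le\frac r2$ and $\dist(\lambda,J)\le\frac\gamma4$.
\end{thm}

Theorem~\ref{thm:abstract} is a quantitative relative of the bifurcation theorem of B\"ohme \cite{Boh} and Marino \cite{Mar} and of the persistence theorem of Chiappinelli, Furi and Pera \cite{CFP}. The length of the gaps replaces their small parameter. It matters for us that $J$ may be long and may contain many eigenvalues, and that $I'$ need not be Lipschitz. The topological part of the proof is a simple case of the saddle point theory on products developed in \cite{CZ,Liu}.

On graphs, (H1) and (H2) follow from Weyl's law with bounded remainder. On a domain they require $L^p$-bounds for spectral clusters. For second order operators, such bounds are due to Sogge \cite{Sog} on closed manifolds and to Smith and Sogge \cite{SS} in the presence of a boundary. We prove a bound for $(-\Delta)^m$ which has Sogge's exponent but contains a weight that is large near $\partial\Omega$. We then show that this weight costs only logarithmic factors on average over the gaps. On $\T^2$, finally, we use the large sieve to find primes which are far from all other sums of two squares in a weighted sense.

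\medbreak
Section~\ref{sec:abstract} contains the proof of Theorem~\ref{thm:abstract}. The remaining sections are independent of each other. We prove Theorem~\ref{thm:graph} in Section~\ref{sec:graph}, Theorem~\ref{thm:domain} in Section~\ref{sec:domain} and Theorem~\ref{thm:torus} in Section~\ref{sec:torus}. From now on, $\|\cdot\|_s$ is the norm of $L^s$ and $F(x,t):=\int_0^tf(x,s)\intd s$.

\section{Existence of two normalized solutions for a fixed cluster}\label{sec:abstract}

Throughout this section, the hypotheses of Theorem~\ref{thm:abstract} are in force. Let $\Sigma:=\{\theta\in V\mid\|\theta\|_H=1\}$. If $w\in W$ and $\|w\|_J<r$, then $\|w\|_H^2<\mu/2$. Hence
$$
u(\theta,w):=v+w,\qquad v:=\bigl(\mu-\|w\|_H^2\bigr)^{1/2}\theta,
$$
defines a diffeomorphism from $\Sigma\times\{\|w\|_J<r\}$ onto an open subset of the sphere $\{u\in E\mid\|u\|_H^2=\mu\}$, and $\|v\|_H^2\ge\mu/2$. In these coordinates,
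$$
q(u(\theta,w))=\mu q(\theta)+\langle L_\theta w,w\rangle_J,\qquad\text{where }L_\theta\zeta_k:=\frac{\lambda_k-q(\theta)}{d_k}\zeta_k\text{ for }\lambda_k\notin J .
$$
The operators $L_\theta$ are bounded on $W$ and depend smoothly on $\theta$. We write $W=W^-\oplus W^+$, according to whether the eigenvalues lie below or above $J$, so that $\dim W^-<\infty$. Since $q(\theta)\in J$, we have
\begin{equation}\label{eq:L}
L_\theta\le-1\ \text{ on }W^-,\qquad L_\theta\ge1\ \text{ on }W^+,\qquad\|L_\theta w\|_J\ge\|w\|_J\ \text{ on }W.
\end{equation}
The function $G(\theta,w):=I(u(\theta,w))$ satisfies
\begin{equation}\label{eq:dG}
\partial_wG(\theta,w)\varphi=I'(u)\varphi-\frac{\langle w,\varphi\rangle_H}{\|v\|_H^2}\,I'(u)v\qquad\text{for }\varphi\in W.
\end{equation}
As $|\langle w,\varphi\rangle_H|\le r\|\varphi\|_J/\gamma$, assumptions (H1) and (H2) give $\|\nabla_wG\|_J\le r/2$. In particular, $G$ is bounded.

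To obtain a functional on all of $\Sigma\times W$, choose a $C^1$-function $\tau:[0,\infty)\to[0,r)$ with $0\le\tau'\le1$ and $\tau(t)=t$ for $t\le3r/4$. The map $T(w):=\tau(\|w\|_J)w/\|w\|_J$, $T(0):=0$, is of class $C^1$ with $\|T'(w)\|\le1$. We define
$$
\Phi\in C^1(\Sigma\times W,\R),\qquad\Phi(\theta,w):=\frac\mu2q(\theta)+\frac12\langle L_\theta w,w\rangle_J-G(\theta,T(w)).
$$

\begin{lem}\label{lem:PS}
Every critical point of $\Phi$ satisfies $\|w\|_J\le r/2$, and $\Phi$ satisfies the Palais-Smale condition.
\end{lem}

\begin{proof}
By \eqref{eq:L}, we have $\|\nabla_w\Phi(\theta,w)\|_J\ge\|w\|_J-r/2$, which gives the first claim. It also shows that a Palais-Smale sequence $(\theta^n,w^n)_n$ eventually satisfies $\|w^n\|_J<3r/4$, so that
$$
L_{\theta^n}w^n=\nabla_wG(\theta^n,w^n)+o(1).
$$
By \eqref{eq:dG} and the compactness of $I'$ and of the embedding $E\subset H$, the right-hand side converges along a subsequence. We may also assume that $\theta^n\to\theta$. Then $L_{\theta^n}^{-1}\to L_\theta^{-1}$ in norm, and $(w^n)_n$ converges.
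\end{proof}

\begin{lem}\label{lem:two}
The functional $\Phi$ has at least two critical points.
\end{lem}

\begin{proof}
Suppose that there is no critical point except possibly one point $(\theta_0,w_0)$, and let $c:=\Phi(\theta_0,w_0)$. Write $\Phi^b:=\{\Phi\le b\}$. By \eqref{eq:L} and the boundedness of $G$, we can choose $\beta<c$ and then a closed ball $B\subset W^-$ centered at $0$ such that
$$
\Phi>\beta\ \text{ on }\Sigma\times W^+\qquad\text{and}\qquad\Sigma\times\partial B\subset\Phi^{\beta-1}.
$$
(If $W^-=\{0\}$, then $B=\{0\}$ and $\partial B=\emptyset$.) The set $U:=\{(\theta,w)\mid\theta\ne-\theta_0\}$ is an open neighborhood of $(\theta_0,w_0)$, and $c$ is the only possible critical value. By Lemma~\ref{lem:PS} and the deformation lemma \cite[Chapter II.3]{Str}, there are $\eps>0$ and continuous maps $\eta_1,\eta_2$ of $\Sigma\times W$ into itself, homotopic to the identity through maps fixing $\Phi^{\beta-1}$ pointwise, with
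$$
\eta_1(\Sigma\times B)\subset\Phi^{c+\eps}\qquad\text{and}\qquad\eta_2(\Phi^{c+\eps}\setminus U)\subset\Phi^\beta .
$$
Let $\pi$ and $\pi^-$ be the projections of $\Sigma\times W$ onto $\Sigma$ and $W^-$. The map
$$
\Sigma\times B\to\Sigma\times W^-,\qquad z\mapsto\bigl(\pi\eta_1(z),\,\pi^-\eta_2\eta_1(z)\bigr)
$$
is homotopic to the inclusion relative to $\Sigma\times\partial B$. Its degree modulo $2$ at $(-\theta_0,0)$ is therefore $1$, and some $z$ is mapped to this point. Then $\eta_1(z)\in\Phi^{c+\eps}\setminus U$, so $\eta_2\eta_1(z)$ belongs both to $\Phi^\beta$ and to $\Sigma\times W^+$. This contradicts the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
By Lemma~\ref{lem:PS}, near each of its critical points $\Phi$ coincides with $\frac12q(u)-I(u)$, where $u=u(\theta,w)$. Lemma~\ref{lem:two} thus yields two critical points of $\frac12q-I$ on the mass constraint, that is, two solutions of \eqref{eq:abstract}. Testing the equation with $v$ gives $(q(\theta)-\lambda)\|v\|_H^2=I'(u)v$, and hence $|\lambda-q(\theta)|\le\gamma/4$ by (H2).
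\end{proof}

Since $u$ determines $\lambda$ in \eqref{eq:abstract}, intervals at distance at least $\gamma$ from each other lead to different functions $u$.

\section{Arbitrary nonlinearities on compact metric graphs}\label{sec:graph}

\subsection{Setup}
Let $A$ be a self-adjoint Laplacian in $H=L^2(\cG)$. By \cite[Theorem 1.4.11]{BK}, the form domain $E$ is a closed subspace of $\bigoplus_eH^1(e)$, where $e$ runs over the edges. It contains $E_0:=\bigoplus_eH_0^1(e)$, and $q(u)=\|u'\|_2^2$ on $E_0$. The functional $I(u):=\int_\cG F(x,u)\intd x$ is of class $C^1$ on $L^\infty(\cG)$ by dominated convergence. As $E$ embeds compactly in $L^\infty(\cG)$, the compactness assumption of Theorem~\ref{thm:abstract} holds.

\subsection{Weyl's law and the size of high clusters}

\begin{lem}\label{lem:graph}
There are constants $C_0,D\ge1$, depending only on $\cG$ and $A$, with the following properties.
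\begin{itemize}
\item[(i)] $\|\zeta_k\|_\infty\le C_0$ for all $k$.
\item[(ii)] For every $\Gamma>0$, all $\Gamma$-clusters are bounded. All but finitely many of them contain at most $D$ eigenvalues, counted with multiplicity, and satisfy
\begin{equation}\label{eq:sJ}
\sum_{\lambda_k\notin J}\frac1{\dist(\lambda_k,J)}\le\frac{3D}\Gamma .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) If $\lambda_k=\kappa^2\ge1$, then $\zeta_k(x)=a\cos(\kappa x+b)$ on an edge $[0,\ell]$. Hence $1\ge\frac{a^2}2\bigl(\ell-\frac{|\sin\kappa\ell|}\kappa\bigr)$, and the bracket has a positive lower bound for $\kappa\ge1$. Only finitely many eigenfunctions remain.

(ii) The operator with form domain $E_0$ has $\sum_e\lfloor\ell_e\sqrt\Lambda/\pi\rfloor$ eigenvalues up to $\Lambda$, where $\ell_e$ is the length of $e$. Since $E_0$ has finite codimension in $E$, the min-max principle gives $\lambda_k=(\pi k/L)^2+O(k)$ with $L:=\sum_e\ell_e$. So there are an integer $D\ge1$ and $c>0$ such that
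\begin{equation}\label{eq:sep}
|\lambda_k-\lambda_j|\ge c\,|k^2-j^2|\qquad\text{whenever }|k-j|\ge D.
\end{equation}
In particular, $\lambda_{k+D}-\lambda_k\ge D\Gamma$ for large $k$, so that $\lambda_k$ and $\lambda_{k+D}$ lie in different $\Gamma$-clusters. It remains to prove \eqref{eq:sJ}. Let $\lambda_i,\dots,\lambda_j$ be the eigenvalues in $J$. We bound the $D$ nearest terms on each side by $1/\Gamma$ and use \eqref{eq:sep} for the others. The sum in \eqref{eq:sJ} is then at most
$$
\frac{2D}\Gamma+\frac1c\sum_{k<i}\frac1{i^2-k^2}+\frac1c\sum_{k>j}\frac1{k^2-j^2}=\frac{2D}\Gamma+O\Bigl(\frac{\log i}i\Bigr).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}
Put $K:=C_0(\sqrt D+1)$, $R:=K\sqrt\mu$ and $M:=\|f_R^*\|_1$. Choose $\Gamma\ge3D$ so large that
$$
MC_0\sqrt{3D/\Gamma}\le\frac{\sqrt\mu}4\qquad\text{and}\qquad MR\le\frac{\Gamma\mu}8 .
$$
Let $J$ be a $\Gamma$-cluster with the two properties in Lemma~\ref{lem:graph}(ii). We apply Theorem~\ref{thm:abstract} with $\gamma=\Gamma$ and $r=\sqrt\mu$. By the Cauchy-Schwarz inequality,
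$$
\|v\|_\infty\le C_0\sqrt D\,\|v\|_2\ \text{ for }v\in V,\qquad\|\varphi\|_\infty\le C_0\sqrt{3D/\Gamma}\,\|\varphi\|_J\ \text{ for }\varphi\in W.
$$
Thus, if $u=v+w$ with $\|v\|_2^2\le\mu$ and $\|w\|_J\le r$, then $\|u\|_\infty\le R$ and $\|v\|_\infty\le R$. Consequently $|I'(u)\varphi|\le M\|\varphi\|_\infty$ for all $\varphi\in E$, and (H1), (H2) follow from the choice of $\Gamma$. We obtain two solutions with $\|u\|_\infty\le R$ and $\dist(\lambda,J)\le\Gamma/4$. Letting $J$ vary, we get at least $\frac{2L}{\pi D}\sqrt\Lambda-O(1)$ solutions with $\lambda\le\Lambda$.

To see that they change sign for large $\lambda=\kappa^2$, pick an edge $[0,\ell]$ on which $\max|u|\ge\sqrt{\mu/L}$. There we have
$$
u(x)=a\cos(\kappa x+b)-\frac1\kappa\int_0^x\sin(\kappa(x-y))f(y,u(y))\intd y
$$
for some $a,b\in\R$, and the last term is bounded by $M/\kappa$. For large $\kappa$, it follows that $|a|\ge\sqrt{\mu/L}-M/\kappa>M/\kappa$. Since also $\kappa\ell\ge2\pi$, the function $u$ takes both signs on this edge. \qed

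\section{The nonlinear polyharmonic equation on bounded domains}\label{sec:domain}

\subsection{Setup}
Let $\Omega$, $N$ and $m$ be as in Theorem~\ref{thm:domain}, and let $A=(-\Delta)^m$ with one of the conditions \eqref{eq:bc}. In the Navier case, $A$ is the $m$-th power of the Dirichlet Laplacian. In both cases $\lambda_1>0$, the $\zeta_k$ are smooth on $\overline\Omega$, and $q^{1/2}$ is equivalent to the $H^m$-norm on $E$. Up to Section~\ref{sec:domain-proof}, the constants $c,C>0$ depend only on $\Omega$ and $m$. We put
$$
P:=\frac{4m}{N-1},\qquad\sigma:=\frac{N-1}2-\frac NP=\frac{2m-N}P,\qquad\kappa_k:=\lambda_k^{\frac1{2m}},
$$
as well as $\delta(x):=\dist(x,\partial\Omega)$ and $\Omega_r(y):=\Omega\cap B_r(y)$. For $\kappa\ge1$ we define
$$
X_\kappa:=\spann\{\zeta_k\mid\kappa\le\kappa_k<\kappa+1\},\qquad\omega_\kappa(x):=\frac1{\delta(x)+1/\kappa}.
$$

We need two standard tools. The first is the Gagliardo-Nirenberg inequality
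\begin{equation}\label{eq:GN}
\|u\|_s\le C\,q(u)^{\frac\vartheta2}\|u\|_2^{1-\vartheta}\qquad\text{for }u\in E,\quad 2\le s\le\infty,\quad\vartheta=\tfrac Nm\bigl(\tfrac12-\tfrac1s\bigr).
\end{equation}
As in \cite{Agm}, applying it with $s=\infty$ to $u=\sum_{\kappa_k\le\kappa}\zeta_k(x)\zeta_k$ gives
\begin{equation}\label{eq:weyl}
\sum_{\kappa_k\le\kappa}\zeta_k(x)^2\le C\kappa^N\qquad\text{for }x\in\Omega,\ \kappa\ge1 .
\end{equation}
The second is the local elliptic estimate of \cite{ADN}, which holds on unit balls in the dilated domains $\kappa\Omega$ uniformly in $\kappa\ge1$. For $u\in X_\kappa$, let
$$
\tilde u:=\kappa^{-2m}Au\qquad\text{and}\qquad e(u):=\sum_{i=0}^{2m}\kappa^{-2i}|\nabla^iu|^2 .
$$
Note that $\tilde u\in X_\kappa$ and $\|\tilde u\|_2\le C\|u\|_2$. Scaling back, and using a covering argument and the Sobolev embedding, we obtain for $y\in\overline\Omega$ and $r\ge1/\kappa$ that
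\begin{align}
\int_{\Omega_r(y)}e(u)&\le C\int_{\Omega_{2r}(y)}(u^2+\tilde u^2),\label{eq:ell}\\
u(y)^2&\le C\kappa^N\int_{\Omega_{1/\kappa}(y)}(u^2+\tilde u^2).\label{eq:ell-inf}
\end{align}

\subsection{Non-concentration at the boundary}
For eigenfunctions of the Laplacian, an estimate of the following type was proved by Christianson and Toth \cite{CT}. We need it for spectral clusters of $(-\Delta)^m$, and we derive it from a Morawetz multiplier which is made tangent to $\partial\Omega$.

\begin{lem}\label{lem:noncon}
For $\kappa\ge1$, $u\in X_\kappa$, $x_0\in\partial\Omega$ and $r\ge1/\kappa$, we have
$$
\int_{\Omega_r(x_0)}u^2\le Cr\|u\|_2^2 .
$$
\end{lem}

\begin{proof}
Fix $\kappa$ and $x_0$, and let $T\ge1$ be chosen at the end. No constant below depends on $T$. Put
$$
M:=\sup\Bigl\{\frac1r\int_{\Omega_r(x_0)}u^2\Bigm|u\in X_\kappa,\ \|u\|_2\le1,\ r\ge\frac T\kappa\Bigr\}<\infty .
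$$
Radii $r\ge1$ contribute at most $1$ to this supremum. So let $T/\kappa\le r\le1$ and $u\in X_\kappa$ with $\|u\|_2\le1$, and set $\rho(x):=(r^2+|x-x_0|^2)^{1/2}$. Then $\kappa\rho\ge1$. By \eqref{eq:ell}, we have $\int_\Omega e(u)\le C$ and $\int_{\Omega_s(x_0)}e(u)\le CMs$ for $s\ge r$. Summing over dyadic annuli gives
$$
\cR:=1+\int_\Omega\Bigl(1+\frac1{\kappa\rho^2}\Bigr)e(u)\le C\Bigl(1+\frac M{\kappa r}\Bigr)\le C\Bigl(1+\frac MT\Bigr).
$$
Let $l:=m$ in the Dirichlet case and $l:=1$ in the Navier case. Then $\zeta_k\in H_0^l(\Omega)$ and $(-\Delta)^l\zeta_k=\kappa_k^{2l}\zeta_k$. Since $u\in X_\kappa$, it follows that
\begin{equation}\label{eq:quasi}
\Bigl|\int_\Omega\bigl(\kappa^{-2l}\nabla^lu\cdot\nabla^l\varphi-u\varphi\bigr)\Bigr|\le\frac C\kappa\|\varphi\|_2\qquad\text{for }\varphi\in H_0^l(\Omega),
\end{equation}
where $\nabla^l$ denotes the full tensor of derivatives of order $l$. We first take $\varphi=bu$, where $b$ is any smooth function with $|\nabla^ib|\le C\rho^{-1-i}$ for $0\le i\le l$. By the Leibniz rule,
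\begin{equation}\label{eq:equi}
\Bigl|\int_\Omega b\,\bigl(\kappa^{-2l}|\nabla^lu|^2-u^2\bigr)\Bigr|\le C\cR .
\end{equation}

Next, fix $\psi\in C_c^\infty(\R^N)$ with $\psi=0$ and $|\nabla\psi|=1$ on $\partial\Omega$, and define
$$
h(x):=(x-x_0)\cdot\nabla\psi(x)-\psi(x),\qquad Z:=\frac{x-x_0-h\nabla\psi}\rho=\nabla\rho-\frac{h\nabla\psi}\rho .
$$
Then $Z\cdot\nabla\psi=0$ on $\partial\Omega$. Thus $Z$ is tangent to the boundary, and $Z\cdot\nabla u\in H_0^l(\Omega)$. From $h(x_0)=0$ and $\nabla h=(\nabla^2\psi)(x-x_0)$ we get $|\nabla^ih|\le C\rho^{2-i}$ for $0\le i\le l+1$. Hence, for these $i$,
\begin{equation}\label{eq:Z}
|\nabla^iZ|\le C\rho^{-i},\qquad\text{and}\qquad|\nabla Z-\nabla^2\rho|\le C .
\end{equation}
The Leibniz rule now gives
$$
\nabla^lu\cdot\nabla^l(Z\cdot\nabla u)=\tfrac12Z\cdot\nabla|\nabla^lu|^2+lQ+O\bigl(\kappa^{2l-1}\rho^{-2}e(u)\bigr),
$$
where $Q:=\sum_{i,j}\partial_iZ_j\,\nabla^{l-1}\partial_iu\cdot\nabla^{l-1}\partial_ju$. We take $\varphi=Z\cdot\nabla u$ in \eqref{eq:quasi}, note that $\|\varphi\|_2\le C\kappa$, and integrate by parts. There are no boundary terms because $Z$ is tangent. This yields
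$$
\Bigl|\,l\kappa^{-2l}\int_\Omega Q-\frac12\int_\Omega(\diver Z)\bigl(\kappa^{-2l}|\nabla^lu|^2-u^2\bigr)\Bigr|\le C\cR .
$$
By \eqref{eq:equi} with $b=\diver Z$, we deduce that $\kappa^{-2l}\int_\Omega Q\le C\cR$. Since $\nabla^2\rho\ge r^2\rho^{-3}\,\mathrm{Id}$, the second bound in \eqref{eq:Z} shows that $Q\ge(r^2\rho^{-3}-C)|\nabla^lu|^2$. Using \eqref{eq:equi} once more, with $b=r^2\rho^{-3}$, we arrive at
$$
\frac1r\int_{\Omega_r(x_0)}u^2\le C\int_\Omega\frac{r^2}{\rho^3}\,u^2\le C\cR .
$$
Therefore $M\le C_1(1+M/T)$ for some $C_1=C_1(\Omega,m)\ge1$. With $T:=2C_1$ we get $M\le2C_1$. This proves the claim for $r\ge T/\kappa$, and the case $1/\kappa\le r<T/\kappa$ follows by enlarging the ball.
\end{proof}

\subsection{A weighted $L^2$ to $L^P$ estimate}

\begin{lem}\label{lem:cluster}
For $\kappa\ge1$ and $u\in X_\kappa$, we have
$$
\|u\|_P^P\le C\kappa^{2m-N}\|u\|_2^{P-2}\int_\Omega\omega_\kappa u^2 .
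$$
\end{lem}

\begin{proof}
Let $\mathcal L:=\kappa^{1-2m}\bigl((-\Delta)^m-\kappa^{2m}\bigr)$. We first show that
\begin{equation}\label{eq:ST}
\|\varphi\|_P^2\le C\kappa^{2\sigma}\bigl(r^{-1}\|\varphi\|_2^2+r\|\mathcal L\varphi\|_2^2\bigr)\qquad\text{for }\varphi\in C_c^\infty(\R^N),\ r\ge1/\kappa .
\end{equation}
By scaling, it suffices to treat $\kappa=1$ and $r\ge1$. Write $\varphi=\varphi_1+\varphi_2$, where $\hat\varphi_1$ is the restriction of $\hat\varphi$ to $\{\frac12\le|\xi|\le2\}$. Then $\|\varphi_2\|_P\le C\|\varphi_2\|_{H^{2m}}\le C\|\mathcal L\varphi\|_2$. Since $2m\ge N+1$, we have $P\ge\frac{2(N+1)}{N-1}$. Hence the Tomas-Stein inequality $\|\widehat{g\intd S}\|_{L^P(\R^N)}\le C\|g\|_{L^2(S^{N-1})}$ holds, see \cite[Chapter IX]{Ste}. In polar coordinates, it gives
$$
\|\varphi_1\|_P\le C\int_{1/2}^2\|\hat\varphi(s\,\cdot)\|_{L^2(S^{N-1})}\intd s .
$$
We apply the Cauchy-Schwarz inequality with the weight $r^{-1}+r(s^{2m}-1)^2$, whose reciprocal has integral at most $\pi$. By Plancherel's theorem, \eqref{eq:ST} follows.

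Now let $u\in X_\kappa$ with $\|u\|_2=1$, so that $\|\mathcal Lu\|_2\le C$. Take a Whitney covering of $\{x\in\Omega\mid\delta(x)\ge8/\kappa\}$ by balls $B_i=B_{r_i}(y_i)$ with $r_i=\delta(y_i)/8\ge1/\kappa$, such that the concentric balls $4B_i$ have bounded overlap. Put
$$
t_i:=\frac1{r_i}\int_{4B_i}u^2+r_i\int_{4B_i}(\mathcal Lu)^2 .
$$
Each $4B_i$ lies in a ball of radius $12r_i$ centered on $\partial\Omega$, so $t_i\le C$ by Lemma~\ref{lem:noncon}. Moreover, $\omega_\kappa\ge1/(13r_i)$ on $4B_i$ and $\omega_\kappa\ge c$ on $\Omega$, so $\sum_it_i\le C\int_\Omega\omega_\kappa u^2$.

Let $\chi\in C_c^\infty(2B_i)$ be a standard cut-off function with $\chi=1$ on $B_i$. As $\kappa r_i\ge1$, we have $|\mathcal L(\chi u)-\chi\mathcal Lu|^2\le Cr_i^{-2}e(u)$. Since $\tilde u=u+\kappa^{-1}\mathcal Lu$, estimate \eqref{eq:ell} gives $r_i^{-1}\int_{2B_i}e(u)\le Ct_i$. Hence \eqref{eq:ST} with $\varphi=\chi u$ and $r=r_i$ yields $\|u\|_{L^P(B_i)}^2\le C\kappa^{2\sigma}t_i$, and
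$$
\int_{\{\delta\ge8/\kappa\}}|u|^P\le C\kappa^{P\sigma}\sum_it_i^{P/2}\le C\kappa^{2m-N}\int_\Omega\omega_\kappa u^2 .
$$
On $\{\delta<8/\kappa\}$ we have $u^2\le C\kappa^{N-1}$, by \eqref{eq:ell-inf} and Lemma~\ref{lem:noncon} applied to $u$ and $\tilde u$. We also have $\omega_\kappa\ge\kappa/9$ there. So, on this set,
$$
|u|^P\le C\kappa^{\frac{(N-1)(P-2)}2-1}\omega_\kappa u^2=C\kappa^{2m-N}\omega_\kappa u^2,
$$
which completes the proof.
\end{proof}

\subsection{Averaging over spectral gaps}
For a $\gamma$-isolated interval $J$ and $u=v+w\in V\oplus W$, we put
$$
[u]_J^2:=\sum_k\Bigl(1+\frac{d_k}\gamma\Bigr)u_k^2=\|u\|_2^2+\frac{\|w\|_J^2}\gamma .
$$

\begin{prop}\label{prop:select}
For every sufficiently large $\Lambda=\kappa^{2m}$, there are a number $\gamma\ge c\kappa^{2m-N}$ and at least $c\kappa/\log\kappa$ intervals $J\subset[\Lambda+\gamma,2\Lambda-\gamma]$ which are $\gamma$-isolated, have mutual distance at least $\gamma$, and satisfy
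\begin{equation}\label{eq:key}
\|u\|_P^P\le C\gamma\,(\log\kappa)^{\frac P2+2}\,[u]_J^P\qquad\text{for all }u\in E.
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: choice of $\gamma$.} For fixed $\chi\in C_c^\infty(\Omega)\setminus\{0\}$ and large $t$, the function $\varphi=\chi\cos(tx_1)$ satisfies $\|(A-t^{2m})\varphi\|_2\le Ct^{2m-1}\|\varphi\|_2$. Hence every subinterval of $[\Lambda,2\Lambda]$ without eigenvalues has length at most $C\kappa^{2m-1}$, and the gaps contained in $[\Lambda,2\Lambda]$ have total length at least $3\Lambda/4$. By \eqref{eq:weyl}, there are at most $C\kappa^N$ of them. So, for small $c$, those shorter than $c\kappa^{2m-N}$ have total length at most $\Lambda/4$. The lengths of the others fall into $O(\log\kappa)$ dyadic classes. Thus there is $\gamma$ with
\begin{equation}\label{eq:gamma}
c\kappa^{2m-N}\le\gamma\le C\kappa^{2m-1}
\end{equation}
such that $[\Lambda,2\Lambda]$ contains $n+1$ gaps with length in $[\gamma,2\gamma)$, where
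$$
n\ge\frac{c\Lambda}{\gamma\log\kappa}\ge\frac{c\kappa}{\log\kappa}.
$$
The closed intervals $J_1,\dots,J_n$ between consecutive gaps of this family lie in $[\Lambda+\gamma,2\Lambda-\gamma]$, are $\gamma$-isolated, and have mutual distance at least $\gamma$.

\medbreak\noindent
\textit{Step 2: choice of $J$.} Let $b_k:=\int_\Omega\omega_\kappa\zeta_k^2$. Since $\int_\Omega\omega_\kappa\le C\log\kappa$, estimate \eqref{eq:weyl} gives $\sum_{\kappa_k\le3\kappa}b_k\le C\kappa^N\log\kappa$. By the separation of the $J_i$ and since $n\le C\kappa^N$,
$$
\sum_{i=1}^n\frac1{1+\dist(\lambda_k,J_i)/\gamma}\le C\log\kappa\qquad\text{for every }k.
$$
Also, $\sum_i|J_i|\le\Lambda$. By Markov's inequality and the lower bound for $n$, at least half of the intervals $J=J_i$ satisfy both
\begin{equation}\label{eq:good}
|J|\le C\gamma\log\kappa\qquad\text{and}\qquad\sum_{\kappa_k\le3\kappa}\frac{b_k}{1+d_k/\gamma}\le C\gamma\kappa^{N-2m}(\log\kappa)^3 .
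\end{equation}

\medbreak\noindent
\textit{Step 3: proof of \eqref{eq:key}.} Let $J$ satisfy \eqref{eq:good}, and let $[u]_J=1$. Write $u=u^*+\sum_ju^j$, where $j$ runs over the integers in $[\kappa/2,2\kappa]$ and $u^j$ is the orthogonal projection of $u$ onto $X_j$.

The eigenvalues occurring in $u^*$ satisfy $d_k\ge c(\lambda_k+\Lambda)$. Hence $q(u^*)+\Lambda\|u^*\|_2^2\le C\gamma$, and \eqref{eq:GN} and \eqref{eq:gamma} give
$$
\|u^*\|_P\le C\gamma^{\frac12}\kappa^{-m+\frac12+\sigma}\le C\kappa^\sigma\le C\gamma^{\frac1P}.
$$
To estimate the $u^j$, let $J':=\{t>0\mid t^{2m}\in J\}$ and
$$
\alpha_j:=[u^j]_J,\qquad\beta_j:=\sum_{j\le\kappa_k<j+1}\frac{b_k}{1+d_k/\gamma},\qquad\eta_j:=\frac1{1+\dist([j,j+1],J')} .
$$
We have $|s^{2m}-t^{2m}|\ge\kappa^{2m-1}|s-t|\ge c\gamma|s-t|$ for $s\ge0$ and $t\ge\kappa$. This has two consequences. First, $|J'|\le C\log\kappa$ by \eqref{eq:good}, so that $\sum_j\eta_j\le C\log\kappa$. Second, $d_k/\gamma\ge c\dist(\kappa_k,J')$, so that $\|u^j\|_2^2\le C\eta_j\alpha_j^2$. Moreover, by the triangle and Cauchy-Schwarz inequalities,
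$$
\int_\Omega\omega_j(u^j)^2\le2\int_\Omega\omega_\kappa(u^j)^2\le2\Bigl(\sum_{j\le\kappa_k<j+1}|u_k|\sqrt{b_k}\Bigr)^2\le2\alpha_j^2\beta_j .
$$
Lemma~\ref{lem:cluster} therefore gives $\|u^j\|_P\le C\kappa^\sigma\alpha_j\beta_j^{1/P}\eta_j^{1/2-1/P}$. Using H\"older's inequality, $\sum_j\alpha_j^2\le1$ and \eqref{eq:good}, we conclude that
$$
\Bigl(\sum_j\|u^j\|_P\Bigr)^P\le C\kappa^{2m-N}\Bigl(\sum_j\beta_j\Bigr)\Bigl(\sum_j\eta_j\Bigr)^{\frac P2-1}\le C\gamma(\log\kappa)^{\frac P2+2}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:domain}}\label{sec:domain-proof}
By \eqref{eq:growth}, the functional $I(u):=\int_\Omega F(x,u)\intd x$ is of class $C^1$ on $L^p(\Omega)$, in which $E$ embeds compactly. Let $\Lambda=\kappa^{2m}$ be large, and let $\gamma$ and $J$ be as in Proposition~\ref{prop:select}. The symbol $o(\cdot)$ refers to $\kappa\to\infty$ and is uniform in $J$.

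Write $p=2(1-\vartheta)+P\vartheta$ with $0<\vartheta<1$. Since $\gamma\ge c\kappa$, H\"older's inequality and \eqref{eq:key} give
$$
\|u\|_p^p\le\|u\|_2^{2(1-\vartheta)}\|u\|_P^{P\vartheta}\le\bigl(C\gamma(\log\kappa)^{\frac P2+2}\bigr)^\vartheta[u]_J^p=o(\gamma)\,[u]_J^p\qquad\text{for }u\in E.
$$
Let $r:=\sqrt{\gamma\mu/2}$. If $u=v+w$ with $\|v\|_2^2\le\mu$ and $\|w\|_J\le r$, then $[u]_J^2\le2\mu$. Hence, by \eqref{eq:growth},
$$
|I'(u)\varphi|\le a\bigl(\|\varphi\|_1+\|u\|_p^{p-1}\|\varphi\|_p\bigr)\le o(\gamma)\,[\varphi]_J\qquad\text{for }\varphi\in E.
$$
As $[v]_J\le\sqrt\mu$, and $[\varphi]_J\le\sqrt{2/\gamma}\,\|\varphi\|_J$ for $\varphi\in W$, conditions (H1) and (H2) hold for large $\kappa$. Theorem~\ref{thm:abstract} yields two solutions with $\dist(\lambda,J)\le\gamma/4$ for each of the intervals $J$. There are at least $c\kappa/\log\kappa$ such intervals, and the resulting solutions are distinct and satisfy $\Lambda<\lambda<2\Lambda$. \qed

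\section{Arbitrary nonlinearities on tori and on the square}\label{sec:torus}

In the situations of Theorem~\ref{thm:torus}, the operator $A=(-\Delta)^m$ has an orthonormal basis of eigenfunctions which are products of sines and cosines. So $\|\zeta_k\|_\infty\le C_0$ for all $k$, and we may take $\zeta_1>0$. Every eigenvalue has the form $j^m$ with an integer $j\ge0$, and its multiplicity is at most
$$
r_N(j):=\#\{k\in\Z^N\mid|k|^2=j\},\qquad N:=\dim\Omega .
$$
We need eigenvalues of bounded multiplicity which are far from the rest of the spectrum. For $N=2$, they are provided by the next lemma.

\begin{lem}\label{lem:primes}
For every $\eps>0$, there are infinitely many primes $n\equiv1\pmod4$ with
$$
\sum_{j\ge0,\ j\ne n}\frac{r_2(j)}{(j-n)^2}<\eps .
$$
\end{lem}

\begin{proof}
Let $\cP_x$ be the set of primes $n\equiv1\pmod 4$ in $(x,2x]$, so that $\#\cP_x\sim x/(2\log x)$. The letter $\ell$ denotes primes, and $\sum^\flat$ is a sum over squarefree integers.

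\medbreak\noindent
\textit{Step 1: for fixed $i\ne0$, the proportion of $n\in\cP_x$ with $r_2(n+i)>0$ tends to $0$.}
Let $\ell\equiv3\pmod4$ with $\ell\nmid i$. If $\ell\mid n+i$ and $\ell^2\nmid n+i$, then $r_2(n+i)=0$. This happens for $\ell-1$ of the $\ell(\ell-1)$ reduced residue classes of $n$ modulo $\ell^2$. By the prime number theorem in arithmetic progressions, the upper limit of the proportion is at most $\prod(1-1/\ell)$, taken over any finite set of such $\ell$. These products become arbitrarily small because $\sum_{\ell\equiv3\,(4)}1/\ell=\infty$.

\medbreak\noindent
\textit{Step 2: for large $x$ and $0<|i|\le x$,}
\begin{equation}\label{eq:sieve}
\sum_{n\in\cP_x}r_2(n+i)\le C|i|^{1/2}\,\#\cP_x .
\end{equation}
We use the large sieve in $\Z^2$, see \cite{Hux} or \cite[Chapter 4]{Kow}. It states that, if $\mathcal A\subset\Z^2$ lies in a square of side $Y\ge Q^2$ and misses $\nu(\ell)<\ell^2$ residue classes modulo each prime $\ell\le Q$, then
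$$
\#\mathcal A\le\frac{CY^2}S,\qquad\text{where }S:=\sideset{}{^\flat}\sum_{d\le Q}\ \prod_{\ell\mid d}\frac{\nu(\ell)}{\ell^2-\nu(\ell)}
$$
and $C$ is an absolute constant. The left-hand side of \eqref{eq:sieve} is the cardinality of $\mathcal A:=\{k\in\Z^2\mid|k|^2-i\in\cP_x\}$. We take $Y=2\sqrt{3x}$ and $Q=x^{1/4}$. For $\ell\le Q$ with $\ell\nmid2i$, the congruence $|k|^2\equiv i\pmod\ell$ has at least $\ell-1$ solutions, and $\mathcal A$ misses all of them. We put $\nu(\ell)=\ell-1$ for these $\ell$, and $\nu(\ell)=0$ for $\ell\mid2i$. Let $\sigma_1(d)$ be the sum of the divisors of $d$. Since $\frac{\ell-1}{\ell^2-\ell+1}\ge\frac1{\ell+1}$, we have
$$
S\prod_{\ell\mid2i}\Bigl(1+\frac1{\ell+1}\Bigr)\ge\sideset{}{^\flat}\sum_{d\le Q}\frac1{\sigma_1(d)}\ge\Bigl(\sideset{}{^\flat}\sum_{d\le Q}\frac1d\Bigr)^2\Bigl(\sum_{d\le Q}\frac{\sigma_1(d)}{d^2}\Bigr)^{-1}\ge c\log Q .
$$
Each factor of the product is at most $\sqrt\ell$. Hence $S\ge c|i|^{-1/2}\log x$, and \eqref{eq:sieve} follows.

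\medbreak\noindent
\textit{Step 3: conclusion.} Fix $T\ge1$. By \eqref{eq:sieve}, at least half of the primes $n\in\cP_x$ satisfy
$$
\sum_{T<|i|\le x}\frac{r_2(n+i)}{i^2}\le CT^{-1/2}.
$$
By Step 1, for large $x$ one of them also satisfies $r_2(n+i)=0$ for $0<|i|\le T$. The terms with $|j-n|>x$ contribute $O(1/x)$, since $\sum_{j\le y}r_2(j)=O(y)$. The claim follows by taking first $T$ and then $x$ large.
\end{proof}

\begin{lem}\label{lem:isolated}
In each case of Theorem~\ref{thm:torus}, there is a sequence of integers $n\to\infty$ such that $n^m$ is an eigenvalue of multiplicity at most $24$ and
$$
S_n:=\sum_{\lambda_k\ne n^m}\frac1{(\lambda_k-n^m)^2}\to0 .
$$
\end{lem}

\begin{proof}
We use the inequality $|j^m-n^m|\ge|j-n|\max(j,n)^{m-1}$. In case (a), we take the primes from Lemma~\ref{lem:primes}. Each of them is a sum of two positive squares and satisfies $r_2(n)=8$.

In case (b), we take $n=4^s$ with $s\ge1$. By Jacobi's four-square formula \cite[Chapter XX]{HW}, we have $0<r_3(n)\le r_4(n)=24$. The trivial bound $r_N(j)\le C\max(j,n)^{3/2}$ and $m\ge2$ then give $S_n\le Cn^{-1/2}\sum_{i\ne0}i^{-2}$.
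\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Put $R:=C_0\sqrt{24\mu}+1$ and $M:=\|f_R^*\|_2$. We replace $f$ by
$$
\bar f(x,t):=f\bigl(x,\max\{-R,\min\{t,R\}\}\bigr)
$$
and let $I(u):=\int_\Omega\int_0^{u(x)}\bar f(x,s)\intd s\intd x$. This functional is of class $C^1$ on $L^2(\Omega)$, in which $E$ embeds compactly, and $|I'(u)\varphi|\le M\|\varphi\|_2$ for all $u$ and $\varphi$.

Let $n$ be as in Lemma~\ref{lem:isolated}. The set $J:=\{n^m\}$ is $\gamma$-isolated with $\gamma:=S_n^{-1/2}\to\infty$. Since $\|\varphi\|_2\le\gamma^{-1/2}\|\varphi\|_J$ on $W$, the hypotheses of Theorem~\ref{thm:abstract} hold with $r=\sqrt\mu$ for large $n$. We obtain a solution $u=v+w$ of the truncated problem with $|\lambda-n^m|\le\gamma/4$.

Let $g:=\bar f(\cdot,u)$. For $\lambda_k\ne n^m$, we have $w_k=g_k/(\lambda_k-\lambda)$ and $|\lambda_k-\lambda|\ge\frac34|\lambda_k-n^m|$. Hence
$$
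\|w\|_\infty\le C_0\sum_k|w_k|\le\tfrac43C_0M\sqrt{S_n}\to0,\qquad\text{while}\qquad\|v\|_\infty\le C_0\sqrt{24\mu}.
$$
So $\|u\|_\infty\le R$ for large $n$, and $u\in D(A)$ solves \eqref{eq:poly} with the original nonlinearity.

Finally, choose $\eps>0$ with $R^2|\{\zeta_1<\eps\}|\le\mu/2$. Then
$$
\int_\Omega|u|\zeta_1\ge\frac\eps R\int_{\{\zeta_1\ge\eps\}}u^2\ge\frac{\eps\mu}{2R},\qquad\text{whereas}\qquad\int_\Omega u\zeta_1=\int_\Omega w\zeta_1\to0 .
$$
Therefore $u$ changes sign for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm}
S.~Agmon, On kernels, eigenvalues, and eigenfunctions of operators related to elliptic problems, \emph{Comm.\ Pure Appl.\ Math.} \textbf{18}, 627--663, 1965.

\bibitem{ADN}
S.~Agmon, A.~Douglis, and L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm.\ Pure Appl.\ Math.} \textbf{12}, 623--727, 1959.

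\bibitem{BK}
G.~Berkolaiko and P.~Kuchment, \emph{Introduction to Quantum Graphs}, American Mathematical Society, 2013.

\bibitem{Boh}
R.~B\"ohme, Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme, \emph{Math.\ Z.} \textbf{127}, 105--126, 1972.

\bibitem{CJS}
X.~Chang, L.~Jeanjean, and N.~Soave, Normalized solutions of $L^2$-supercritical NLS equations on compact metric graphs, \emph{Ann.\ Inst.\ H.\ Poincar\'e C Anal.\ Non Lin\'eaire} \textbf{41}(4), 933--959, 2024.

\bibitem{CFP}
R.~Chiappinelli, M.~Furi, and M.\,P.~Pera, Persistence of the normalized eigenvectors of a perturbed operator in the variational case, \emph{Glasgow Math.\ J.} \textbf{55}, 629--638, 2013.

\bibitem{CT}
H.~Christianson and J.\,A.~Toth, Non-concentration estimates for Laplace eigenfunctions on compact $C^\infty$ manifolds with boundary, arXiv:2412.17935.

\bibitem{CZ}
C.\,C.~Conley and E.~Zehnder, The Birkhoff-Lewis fixed point theorem and a conjecture of V.\,I.~Arnold, \emph{Invent.\ Math.} \textbf{73}, 33--49, 1983.

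\bibitem{DDGS}
C.~De Coster, S.~Dovetta, D.~Galant, and E.~Serra, An action approach to nodal and least energy normalized solutions for nonlinear Schr\"odinger equations, \emph{Ann.\ Inst.\ H.\ Poincar\'e C Anal.\ Non Lin\'eaire}, 2025; arXiv:2411.10317.

\bibitem{Dov}
S.~Dovetta, Existence of infinitely many stationary solutions of the $L^2$-subcritical and critical NLSE on compact metric graphs, \emph{J.\ Differential Equations} \textbf{264}(7), 4806--4821, 2018.

\bibitem{GW}
D.~Galant and T.~Weth, Normalized solutions of Nehari-Pankov type to mass-supercritical indefinite variational problems, arXiv:2601.10941, 2026.

\bibitem{HW}
G.\,H.~Hardy and E.\,M.~Wright, \emph{An Introduction to the Theory of Numbers}, 4th ed., Clarendon Press, 1960.

\bibitem{Hux}
M.\,N.~Huxley, The large sieve inequality for algebraic number fields, \emph{Mathematika} \textbf{15}, 178--187, 1968.

\bibitem{JS}
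L.~Jeanjean and L.~Song, Sign-changing prescribed mass solutions for $L^2$-supercritical NLS on compact metric graphs, \emph{J.\ Funct.\ Anal.} \textbf{290}(10), Art.\ 111422, 2026.

\bibitem{Kow}
E.~Kowalski, \emph{The Large Sieve and its Applications}, Cambridge University Press, 2008.

\bibitem{Liu}
J.\,Q.~Liu, A generalized saddle point theorem, \emph{J.\ Differential Equations} \textbf{82}, 372--385, 1989.

\bibitem{Mar}
A.~Marino, La biforcazione nel caso variazionale, \emph{Confer.\ Sem.\ Mat.\ Univ.\ Bari} \textbf{132}, 1973.

\bibitem{PV}
D.~Pierotti and G.~Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, \emph{Calc.\ Var.\ Partial Differential Equations} \textbf{56}(5), Art.\ 133, 2017.

\bibitem{SS}
H.\,F.~Smith and C.\,D.~Sogge, On the $L^p$ norm of spectral clusters for compact manifolds with boundary, \emph{Acta Math.} \textbf{198}, 107--153, 2007.

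\bibitem{Soa}
N.~Soave, Normalized solutions to the NLS equation in the ball for any prescribed mass, arXiv:2609.15141, 2026.

\bibitem{Sog}
C.\,D.~Sogge, Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds, \emph{J.\ Funct.\ Anal.} \textbf{77}, 123--138, 1988.

\bibitem{Ste}
E.\,M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Str}
M.~Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\bibitem{WC}
Q.~Wang and X.~Chang, Infinitely many sign-changing solutions with arbitrary prescribed mass for the nonlinear Schr\"odinger equation on bounded domains, arXiv:2612.31297, 2026.

\end{thebibliography}
\end{document}
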